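\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemI}{Lemma I}
\newtheorem*{lemII}{Lemma II}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PN}{\mathbf P_N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Nm}{\mathrm N}
\newcommand{\SL}{\mathrm{SL}}

\title{\bf Hard-core model on $\Z^2$ with a typical exclusion distance:\\
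dense packings and norm equations in short boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the densest packings and the high-fugacity phases of the hard-core model on $\Z^2$ for a {\it typical} Euclidean exclusion distance $D$. First, we find the order of the error term in the disk-packing problem. In a densest packing, the area per disk typically exceeds the continuum value $\frac{\sqrt3}2D^2$ by a quantity of order $D^{2/3}(\log D)^{1/6}$.

Next, we count the ground states. For almost all $D$ they form $(\log D)^{\frac12\log2+o(1)}$ classes which are not related by symmetries of $\Z^2$. Hence the values of $D$ with a single class (Class A of Mazel, Stuhl and Suhov, for which the pure phases have been identified) have density zero. The orientations of the ground states become {\it equidistributed}, so the rotational degeneracy of the continuum problem is recovered. At the same time, every high-fugacity pure phase is chiral.

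The proofs rest on two facts. For every large $D$, all ground states come from a single relative norm equation from $\Z[e^{i\pi/6}]$ to $\Z[\sqrt3]$. Moreover, such norms occur in almost all boxes of the smallest area that their density allows.
\end{abstract}

\section{The hard-core model on $\Z^2$. Typical exclusion distances}

\subsection{Introduction. An outline of the results.}

Non-overlapping disks of diameter $D$ with centers in $\Z^2$ form one of the simplest models of crystallization. Dobrushin \cite{Do} proved that there is a phase transition for $D=\sqrt2$. A general $D$ was treated by Mazel, Stuhl and Suhov \cite{MSS}. They showed that periodic ground states are built from {\it M-triangles}, which are the non-obtuse lattice triangles of least area with all sides at least $D$. The doubled area $S(D)$ of an M-triangle is the area per disk in a densest packing.

Finitely many values of $D$ exhibit {\it sliding} \cite{K,MSS}; see \cite{HP} for $D=2$. For the other values, the ground states form either one class under the symmetries of $\Z^2$ (Class A) or several (Class B). In Class A the high-fugacity pure phases are identified in \cite{MSS}. In Class B they come from certain {\it dominant} classes, which are unknown in general.

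Both classes are shown in \cite{MSS} to be infinite, by following cosets of the unit group of $\Z[e^{i\pi/6}]$. The triangles in a coset grow geometrically, and this analysis does not describe a typical $D$. Three basic questions therefore remain. How dense is the densest packing? How many densest packings are there? Which of the two classes is the rule? General criteria for crystallization \cite{JL,He} take the ground states as an input and do not address these questions. The closest result that we know of is Krachun's bound \cite{K}
\begin{equation}\label{Kr}
E(D):=S(D)-\tfrac{\sqrt3}{2}D^2=O(D^{4/5}).
\end{equation}

We answer the three questions for typical $D$. The results are as follows.

\begin{description}
\item[(i)] For {\it every} large $D$, all M-triangles are solutions of one norm equation $|A|^2=\beta(D)$ in $\Z[e^{i\pi/6}]$ (Lemma I). It follows that the number of high-fugacity pure phases is $D^{2+o(1)}$.
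\item[(ii)] The typical order of $E(D)$ is exactly $D^{2/3}(\log D)^{1/6}$ (Theorem 1).
\item[(iii)] For almost all $D$ there are $(\log D)^{\frac12\log2+o(1)}$ classes of ground states. In particular, Class A has density zero (Theorem 2).
\item[(iv)] For almost all $D$ the orientations of the ground states are nearly uniformly distributed (Theorem 3).
\item[(v)] For almost all $D$ every high-fugacity pure phase breaks all reflection symmetries of $\Z^2$.
\end{description}

We do not determine the dominant classes. The conjecture of \cite{MSS} that exactly one class is dominant remains open. By (iii), it is a question about almost every $D$.

The main analytic step is Lemma II, on relative norms in almost all short boxes of $\Z[\sqrt3]$. It is an analogue of the results of Friedlander \cite{F} and Hooley \cite{Ho} on sums of two squares in intervals of length slightly larger than $\sqrt{\log x}$. Matom\"aki and Radziwi{\l}{\l} \cite{MR} extended those results to norms from any number field to $\Z$. Their theorem does not apply here, because our boxes do not correspond to short intervals of rational integers.

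We follow Hooley's plan, which is to compute the variance of a damped representation function. The required pair correlations are obtained by counting matrices over $\Z[\sqrt3]$ with the spectral method of \cite{DRS}. The angular estimate in Section 4 adapts the argument of K\'atai--K\"ornyei \cite{KK} and Erd\H os--Hall \cite{EH}. Reshaping a thin box by a unit is a classical device, used in a similar setting in \cite{RS}.

\begin{remark}
On the triangular lattice the densest packings are exactly equilateral, and they are counted by factorizing $D^2$ itself \cite{MSS1}. On $\Z^2$ the number to be factorized is the outcome of an optimization problem. The difficulty is to show that this outcome is arithmetically typical. \hfill$\blacktriangle$
\end{remark}

\subsection{Gibbs measures and ground states.}

A set $\phi\subset\Z^2$ is {\it admissible} if its points are at distance at least $D$ from each other. It is enough to consider {\it attainable} $D$, for which $D^2$ is a sum of two squares.

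A {\it Gibbs measure} with fugacity $u>0$ is a probability measure on admissible sets with the following property. Given the configuration outside a finite region, each admissible way to fill the region with $k$ particles has probability proportional to $u^k$. The extreme Gibbs measures, or {\it pure phases}, form a set $\cE(D,u)$. A {\it ground state} is an admissible set whose number of particles cannot be increased by a finite admissible modification. The set of doubly periodic ground states is denoted by $\cP(D)$.

Let $\PN$ be the uniform distribution on the attainable $D$ with $N\le D^2\le2N$. A property holds for {\it almost all} $D$ if its $\PN$-probability tends to $1$ as $N\to\infty$. Constants in $\ll$, $\asymp$ and $O(\cdot)$ are absolute unless a subscript or an exponent $\varepsilon$ indicates otherwise.

Section 2 states the main results. Section 3 reduces the packing problem to a norm equation, and Section 4 describes the solutions of a typical such equation. Lemma II is proved in Section 5, and the main results in Section 6.

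\section{M-triangles and classes of ground states. Main results}

\subsection{The optimization problem.}

Consider the triangles with vertices in $\Z^2$, all sides at least $D$ and all angles at most $\pi/2$. The M-triangles are those of least area, and this area is $S(D)/2$. The value $D$ is {\it sliding} if two distinct M-triangles share an edge and lie on the same side of it.

Let $\cL(D)$ be the set of sub-lattices generated by the edge vectors of an M-triangle. Let $Q(D)$ be the number of orbits, or {\it classes}, in $\cL(D)$ under the eight linear symmetries of $\Z^2$. A non-sliding $D$ is of Class A if $Q(D)=1$, and of Class B otherwise. Within Class B, it is of Class B0 if all its M-triangles are congruent in $\R^2$, and of Class B1 or B2 otherwise.

Besides \eqref{Kr}, we use the following results of \cite[Lemmas I and 3.5, Theorems 1 and 2]{MSS}. Here $D$ is attainable and non-sliding.
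\begin{description}
\item[(M1)] The maximal density of an admissible set is $1/S(D)$. The set $\cP(D)$ consists of the $\Z^2$-shifts of the members of $\cL(D)$, so that $\sharp\cP(D)=S(D)\,\sharp\cL(D)$.
\item[(M2)] For $u\ge u_*(D)$ there is a non-empty set of dominant classes whose ground states are in bijection with $\cE(D,u)$. The bijection commutes with the isometries of $\Z^2$.
\end{description}

The {\it orientation} $\theta(\Lambda)\in\R/\frac\pi3\Z$ of $\Lambda\in\cL(D)$ is the argument of a shortest non-zero vector of $\Lambda$, with ties broken arbitrarily. For a subset $I$ of a circle, $|I|$ denotes its length divided by the length of the circle.

\subsection{Main results.}

\begin{theorem}[Main result, I]
For every $\eta>0$ there is $C$ such that, for all large $N$,
\[
\PN\Big(C^{-1}\le\frac{S(D)-\frac{\sqrt3}2D^2}{D^{2/3}(\log D)^{1/6}}\le C\Big)\ge1-\eta .
\]
\end{theorem}

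\begin{theorem}[Main result, II]
{\rm(i)} For every $\eta>0$ there is $C$ such that, for all large $N$,
\[
\PN\Big(\big|\log Q(D)-\tfrac{\log2}{2}\log\log D\big|\le C\sqrt{\log\log D}\Big)\ge1-\eta .
\]
{\rm(ii)} For almost all $D$, no M-triangle is isosceles, $\sharp\cP(D)=4S(D)Q(D)$, and $D$ is of Class {\rm B1} or {\rm B2}. Thus Classes {\rm A} and {\rm B0} have density zero.
\end{theorem}

\begin{theorem}[Main result, III]
Let $\varepsilon>0$. For almost all $D$, every arc $I\subset\R/\frac\pi3\Z$ satisfies
\[
\left|\frac{\sharp\{\Lambda\in\cL(D):\ \theta(\Lambda)\in I\}}{\sharp\cL(D)}-|I|\right|\le\varepsilon .
\]
\end{theorem}

\begin{cor}
{\rm(i)} Let $D\to\infty$ through all attainable values, and let $u\ge u_*(D)$. Then $\sharp\cE(D,u)=D^{2+o(1)}$.

{\rm(ii)} For almost all $D$ and all $u\ge u_*(D)$, the number $\sharp\cE(D,u)$ is a multiple of $4S(D)$. Moreover, no pure phase is invariant under an orientation-reversing isometry of $\Z^2$.

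{\rm(iii)} Let $\phi$ be uniformly distributed in $\cP(D)$. As $D\to\infty$ along a set containing almost all $D$, the set $D^{-1}\phi$ converges in law to the unit triangular lattice with a uniformly random rotation and shift.
\end{cor}

\section{M-triangles and a single norm equation}

\subsection{Triangles as cyclotomic integers.}

As in \cite{MSS}, we encode triangles by cyclotomic integers. Identify $\Z^2$ with $\Z[i]$, and set
\[
\zeta=e^{i\pi/6},\qquad \rho=\zeta^2,\qquad R=\Z[\zeta]=\Z[i]\oplus\Z[i]\bar\rho,\qquad \cO=\Z[\sqrt3]=R\cap\R .
\]
Write $A\mapsto A'$ for the automorphism $\zeta\mapsto\zeta^5$. It fixes $i$, sends $\rho$ to $\bar\rho$ and $\sqrt3$ to $-\sqrt3$, and commutes with complex conjugation. The set of {\it relative norms} is
\[
\cN=\{|A|^2:\ A\in R,\ A\neq0\}\subset\cO .
\]

To the triangle with vertices $0,e_0,e_1\in\Z[i]$ we attach $A=e_1-\bar\rho e_0$. Each $A\in R$ arises exactly once. The conjugate $A'=e_1-\rho e_0$ measures the deviation from a positively oriented equilateral triangle. The edge vectors $\pm e_0$, $\pm e_1$, $\pm(e_1-e_0)$ are
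\begin{equation}\label{edges}
e_j=\frac{\rho^jA-\rho^{-j}A'}{i\sqrt3},\qquad j\in\Z/6\Z .
\end{equation}
Put $\Lambda(A)=\Z e_0+\Z e_1$ and $\beta=|A|^2$. Expanding the squares gives
\begin{equation}\label{beta}
\beta=t_A+\sqrt3\,S_A,\qquad \beta'=|A'|^2=t_A-\sqrt3\,S_A .
\end{equation}
Here $S_A=\operatorname{Im}(\bar e_0e_1)$ is the signed doubled area, and the integer $t_A$ is half the sum of the squared sides. By \eqref{edges}, the smallest squared side equals
\begin{equation}\label{L}
L(A)=\frac{\beta+\beta'-2\kappa(A)\sqrt{\beta\beta'}}3,\qquad
\kappa(A)=\max_j\cos\Big(\arg A-\arg A'+\frac{2\pi j}3\Big)\in\big[\tfrac12,1\big].
\end{equation}

\subsection{The norm equation attached to $D$.}

\begin{lemI}
Let $D$ be attainable and large enough. Put
\[
\beta(D)=\big\lceil\sqrt3\,S(D)\big\rceil+\sqrt3\,S(D),\qquad
\cA(D)=\{A\in R:\ |A|^2=\beta(D),\ L(A)\ge D^2\}.
\]
Then $D$ is non-sliding, and $A\mapsto\Lambda(A)$ is a six-to-one map of $\cA(D)$ onto $\cL(D)$. For $A\in\cA(D)$ we have $\theta(\Lambda(A))=\arg A-\pi/2+O(1/D)$. Moreover,
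\begin{equation}\label{box}
3D^2\le\beta(D)\le3D^2+4E(D),\qquad 0<\beta(D)'\le5E(D)^2/D^2 .
\end{equation}
\end{lemI}

\begin{proof}
Let $A$ correspond to a positively oriented M-triangle, and write $E=E(D)$. The largest angle lies in $[\pi/3,\pi/2]$, and the two adjacent sides are at least $D$. By \eqref{Kr}, these sides are $(1+o(1))D$ and the angle is $\pi/3+o(1)$. So \eqref{beta} gives $\beta=(3+o(1))D^2$ and $\beta'=o(D^2)$.

By \eqref{beta} we also have $\beta=3D^2+2\sqrt3E+\beta'$. Inserting this into \eqref{L}, the inequality $L(A)\ge D^2$ gives
\[
2\sqrt3\,E\ge2\kappa(A)\sqrt{\beta\beta'}-2\beta'\ge(1-o(1))\sqrt{\beta\beta'} .
\]
Thus $E>0$ and $\beta'\le(4+o(1))E^2/D^2$. In particular $\beta'=o(E)$, and \eqref{box} holds for $\beta$. By \eqref{Kr} we have $0<\beta'<1/4$. Hence $t_A=\lceil\sqrt3S(D)\rceil$, that is, $\beta=\beta(D)$.

Conversely, let $|A|^2=\beta(D)$. Then $S_A=S(D)$ and $|A'|<1/2$. The triangle is nearly equilateral, hence acute, so it is an M-triangle exactly when $L(A)\ge D^2$. The six vectors \eqref{edges} are the only non-zero vectors of $\Lambda(A)$ shorter than $3D/2$. Therefore $\Lambda(A)$ determines $A$ up to the choice of $e_0$, that is, up to a power of $\rho$. The formula for $\theta$ follows from \eqref{edges}.

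Finally, sliding would give two elements of $\cA(D)$ with the same $e_0$. Their conjugates would differ by a non-zero Gaussian integer, which contradicts $|A'|<1/2$.
\end{proof}

\begin{lemma}\label{scalene}
In the setting of Lemma {\rm I}, suppose that the integer $\beta(D)\beta(D)'$ is not a perfect square. Then no M-triangle is isosceles. The only linear isometries preserving a member of $\cL(D)$ are $\pm1$, and $\sharp\cA(D)=6\,\sharp\cL(D)=24\,Q(D)$.
\end{lemma}

\begin{proof}
The number $A\overline{A'}$ is fixed by $\zeta\mapsto\zeta^7$, so it lies in $\Z[\rho]$. If two sides are equal, then by \eqref{edges} its argument is a multiple of $\pi/3$. It is then a rational integer times a power of $\rho$, and $\beta\beta'=|A\overline{A'}|^2$ is a square.

So the three sides have different lengths. A linear isometry preserving $\Lambda(A)$ must then map each $e_j$ to $\pm e_j$, and hence it is $\pm1$. Thus each class consists of four sub-lattices.
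\end{proof}

\begin{remark}
For $D^2=15005$ one has $S(D)=13052$, and there are three shapes of M-triangles \cite{MSS}. Their squared sides are $(15005,15076,15133)$, $(15028,15041,15145)$ and $(15013,15061,15140)$. All three have the half-sum $22607=\lceil13052\sqrt3\,\rceil$, in agreement with Lemma I. \hfill$\blacktriangle$
\end{remark}

\section{Solutions of a typical norm equation}

We recall some standard facts. The rings $\cO$ and $R$ are principal ideal domains. The units of $\cO$ are $\pm\varepsilon_0^k$, where $\varepsilon_0=2+\sqrt3=|1+\zeta|^2$. The units of $R$ of modulus $1$ are the twelve powers of $\zeta$.

No prime ideal $\fp$ of $\cO$ ramifies in $R$. Put $\chi_\fp=1$ if $\fp$ splits in $R$, and $\chi_\fp=-1$ if it is inert. The split ideals of prime norm are the two ideals above each prime $p\equiv1\bmod12$. Hence
\begin{equation}\label{mertens}
\sum_{\Nm\fp\le Z,\ \chi_\fp=1}\frac1{\Nm\fp}=\frac12\log\log Z+O(1).
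\end{equation}
Let $r(\beta)=\sharp\{A\in R:|A|^2=\beta\}$. For $\beta\in\cN$, unique factorization gives $r(\beta)=12\,r_0(\beta\cO)$. Here $r_0$ is the multiplicative function on ideals with $r_0(\fp^k)=1+\chi_\fp+\dots+\chi_\fp^k$.

If $f$ is a multiplicative function on ideals with $0\le f(\fp^k)\le(k+1)^2$, then
\begin{equation}\label{HR}
\sum_{\Nm\fb\le Z}f(\fb)\ll\frac Z{\log Z}\exp\sum_{\Nm\fp\le Z}\frac{f(\fp)}{\Nm\fp}.
\end{equation}
This is the Halberstam--Richert bound \cite{HR}, applied to $n\mapsto\sum_{\Nm\fb=n}f(\fb)$.

Let $\cI(Z)$ be the set of ideals $\beta\cO$ with $\beta\in\cN$ and $\beta\beta'\le Z$. We call $\beta\in\cN$ {\it $\varepsilon$-uniform} if all arcs $I,\Phi\subset\R/2\pi\Z$ satisfy
\[
\Big|\frac1{r(\beta)}\,\sharp\{A:\ |A|^2=\beta,\ \arg A\in I,\ \arg A-\arg A'\in\Phi\}-|I||\Phi|\Big|\le\varepsilon .
\]

\begin{lemma}\label{typical}
Put $\ell=\log\log Z$, and let $Z\to\infty$.
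\begin{description}
\item[(a)] $\sharp\cI(Z)\ll Z/\sqrt{\log Z}$.
\item[(b)] For $\xi>0$, at most $O(e^{-\xi}Z/\sqrt{\log Z})$ ideals $\fb\in\cI(Z)$ satisfy $|\log r_0(\fb)-\frac{\log2}2\ell|>\xi\sqrt\ell$.
\item[(c)] At most $O(Z^{2/3})$ ideals in $\cI(Z)$ have a perfect square as their norm.
\item[(d)] For fixed $\varepsilon>0$, only $o(Z/\sqrt{\log Z})$ ideals in $\cI(Z)$ have a generator in $\cN$ which is not $\varepsilon$-uniform.
\end{description}
\end{lemma}

\begin{proof}
For $|v|\le1$, the bounds \eqref{mertens} and \eqref{HR} give
\[
\sum_{\fb\in\cI(Z)}r_0(\fb)^v\ll\frac Z{\log Z}\,e^{2^v\ell/2}
=\frac{Z}{\sqrt{\log Z}}\exp\Big(v\,\frac{\log2}2\,\ell+O(v^2\ell)\Big).
\]
Taking $v=0$ gives (a). Markov's inequality with $v=\pm\ell^{-1/2}$ gives (b). Part (c) follows from the divisor bound.

For (d), fix integers $(k,l)\ne(0,0)$ and put $\Xi(A)=(A/|A|)^k(A'/|A'|)^l$. Let $f(\beta)$ be the modulus of the average of $\Xi(A)$ over the solutions of $|A|^2=\beta$. We claim that $f$ depends only on the ideal $\beta\cO$, and that
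\begin{equation}\label{weyl}
\sum_{\fb\in\cI(Z)}f(\fb)\ll_{k,l}Z(\log Z)^{-5/8}.
\end{equation}
By the Erd\H os--Tur\'an--Koksma inequality, $\varepsilon$-uniformity follows from the smallness of finitely many such averages. So \eqref{weyl} and Markov's inequality imply (d).

If $12\nmid k+5l$, the substitution $A\mapsto\zeta A$ shows that $f=0$. Suppose that $12\mid k+5l$. A unit $U$ of $R$ has $U/\bar U=\zeta^j$ for some $j$, and so $\Xi(U)^2=\zeta^{j(k+5l)}=1$. Thus $\Xi^2$ is a Hecke character with non-zero angular frequencies. By Hecke's prime number theorem \cite{Hec}, the sum of $\Xi^2(\mathfrak P)/\Nm\mathfrak P$ over the prime ideals $\mathfrak P$ of $R$ of norm at most $Z$ is $O_{k,l}(1)$.

Let $\fp_j=\pi_j\bar\pi_j\cO$ be the split primes dividing $\beta$, with multiplicities $m_j$. For a suitable fixed $B\in R$, the solutions of $|A|^2=\beta$ are the numbers $\zeta^aB\prod_j\pi_j^{a_j}\bar\pi_j^{\,m_j-a_j}$ with $0\le a<12$ and $0\le a_j\le m_j$. Hence
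\[
f(\beta)=\prod_j\Big|\frac1{m_j+1}\sum_{a=0}^{m_j}\Xi(\pi_j)^{2a-m_j}\Big| .
\]
This is a multiplicative function of the ideal, which we extend by zero where $r_0=0$. At a split prime its value is $|\operatorname{Re}\Xi(\pi)|\le\frac34+\frac14\operatorname{Re}\Xi(\pi)^2$. So $\sum_{\Nm\fp\le Z}f(\fp)/\Nm\fp\le\frac38\ell+O_{k,l}(1)$, and \eqref{HR} gives \eqref{weyl}.
\end{proof}

\section{Relative norms in short boxes}

By Lemma \ref{typical}(a), a typical box needs an area of order at least $\sqrt{\log Z}$ to contain an element of $\cN$. The next lemma shows that this order is sufficient.

\begin{lemII}
For every $\eta>0$ there is $C_0$ with the following property. Let $X,Y,\Delta>0$, where $XY$ is large enough in terms of $\eta$ and $\Delta Y\ge C_0\sqrt{\log(XY)}$. Then for all $x\in[X,3X]$ outside a set of measure at most $\eta X$, there is $\beta\in\cN$ with
\[
x<\beta\le x+\Delta,\qquad\beta'\le Y .
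\]
\end{lemII}

Multiplication by $\varepsilon_0^k$ preserves $\cN$ and replaces $(X,\Delta,Y)$ by $(\varepsilon_0^kX,\varepsilon_0^k\Delta,\varepsilon_0^{-k}Y)$. We may therefore assume $1\le Y<4$. It is then enough to treat the case
\[
Y=1,\qquad\Delta=H:=C\sqrt{\log X},
\]
where $C$ is a large constant and $X\to\infty$.

\subsection{Local densities and pairs of solutions.}

Embed $\cO$ in $\R^2$ by $\beta\mapsto(\beta,\beta')$, and $R$ in $\C^2$ by $A\mapsto(A,A')$. Normalize both Lebesgue measures so that these lattices have covolume $1$. On $\R^2$ the normalized measure is $dy=c_1\,dy_1dy_2$, with $c_1=12^{-1/2}$. The map $(z_1,z_2)\mapsto(|z_1|^2,|z_2|^2)$ sends the measure on $\C^2$ to $c_0\,dy$ on the positive quadrant, for a constant $c_0>0$.

At a prime $\fp$ we use Haar probability measures. The relative norm sends the measure on $R\otimes_\cO\cO_\fp$ to $d_\fp(y)\,dy$ on $\cO_\fp$, where
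\[
d_\fp(y)=\Big(1-\frac{\chi_\fp}{\Nm\fp}\Big)\sum_{j\ge0}\chi_\fp^j\,\mathbf 1(y\in\fp^j).
\]
The Fourier coefficient of $d_\fp$ at a character of conductor $\fp^k$ is $(\chi_\fp/\Nm\fp)^k$. On $\widehat\cO=\prod_\fp\cO_\fp$ define
\[
m=\prod_\fp d_\fp(y)\,dy,\qquad m_h=\prod_\fp d_\fp(y)\,d_\fp(y+h)\,dy\qquad(0\ne h\in\cO).
\]
For $\fp\nmid h$, the corresponding factor of $m_h$ has mass $1-\Nm\fp^{-2}$. So $m_h$ is a finite measure.

Fix a smooth $W:\R\to[0,1]$ which is supported in $[1/2,4]$ and equals $1$ on $[1,3]$. Fix a smooth $\psi\ge0$, not identically zero, supported in $[1/2,1]$. Put
\[
w(y)=W(y_1/X)\,\psi(y_2),\qquad J(h)=\int_{\R^2}w(y)\,w(y+h)\,dy .
\]

\begin{lemma}\label{count}
Let $q\ge1$ be an integer, and let $T:\cO/q\cO\to[0,1]$. Then
\begin{equation}\label{one}
\sum_\beta r(\beta)T(\beta)w(\beta)=c_0\int w\,dy\int T\,dm+O(q^4X^{3/4}).
\end{equation}
If $0\ne h\in\cO$, $|h|\le\log X$ and $|h'|\le1$, then
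\begin{equation}\label{two}
\sum_\beta r(\beta)r(\beta+h)T(\beta)w(\beta)w(\beta+h)=c_0^2\,J(h)\int T\,dm_h+O(q^6X^{24/25}).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{one} is a sum over $A\in R$. After multiplying $A$ by a suitable power of the unit $1+\zeta$, the weight is a smooth function on the scale $X^{1/4}$ in all four real coordinates. In each of the $q^4$ residue classes modulo $q$, the sum differs from its integral approximation by $O(X^{3/4})$. This proves \eqref{one}. The proof of \eqref{two} has three steps.

\medskip
{\it Step 1: passing to matrices.} We have $R=\cO\oplus\cO\zeta$. To a pair $A,B\in R$ attach the $\cO$-linear map $M:z\mapsto Az+B\bar z$ of $R$. Since $\zeta-\bar\zeta=i$ is a unit, this is a bijection from $R^2$ onto $\mathrm{End}_\cO(R)=\mathrm{Mat}_2(\cO)$. Also $\det M=|A|^2-|B|^2$.

On $\C^2$ the map $M$ acts as a pair $(M,M')$ of real-linear maps of the plane. Their Frobenius norms satisfy $\|M\|^2=2(|A|^2+|B|^2)$ and $\|M'\|^2=2(|A'|^2+|B'|^2)$. The left side of \eqref{two} equals
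\[
\sum_{\det M=h}\omega(M)\,T(M),\qquad\omega(M)=w(|A|^2)\,w(|B|^2),\quad T(M)=T(|B|^2).
\]
On real pairs with determinants $(h,h')$, the weight $\omega$ is a function of $\|M\|$ and $\|M'\|$ only. It is supported in a region where $\|M\|^2\asymp X$ and $\|M'\|\ll1$. By the divisor bound for $r$, any such region contains $O(X^{1+\varepsilon})$ integral matrices of determinant $h$.

Let $G=\SL_2(\R)^2$ and $\Gamma=\SL_2(\cO)$, and let $\Gamma(q)$ be the principal congruence subgroup. The group $\Gamma$ acts freely, from the left, on the integral matrices of determinant $h$. The orbits are represented by the Hermite forms $M_0=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=h$, where $a$ is taken up to units and $b$ modulo $d$. There are $(\log X)^{O(1)}$ of them, and their entries can be taken of size $(\log X)^{O(1)}$ in both embeddings. Each orbit splits into at most $q^6$ orbits $\Gamma(q)\gamma_0M_0$ with $\gamma_0\in\Gamma$. On each of these, $T$ is constant.

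\medskip
{\it Step 2: counting in one orbit.} Let $\jmath$ be a pair of planar similarities with determinants $(h,h')$, and write $M_0=g_0\jmath$ with $g_0\in G$. Since $|hh'|\ge1$, the entries of $g_0$ have size $(\log X)^{O(1)}$. Put $g_*=\gamma_0g_0$ and $f(g)=\omega(g\jmath)$. The function $f$ is bi-invariant under $\mathrm{SO}(2)^2$. On its support, $g=(g_1,g_2)$ satisfies $\|g_1\|^2\asymp X/|h|$ and $\|g_2\|^2\ll1/|h'|$. In particular $\int_Gf\ll X$. We claim that
\begin{equation}\label{orbit}
\sum_{\gamma\in\Gamma(q)}f(\gamma g_*)=\frac{\int_Gf}{\operatorname{vol}(\Gamma(q)\backslash G)}+O(X^{20/21+\varepsilon}).
\end{equation}

Let $k$ be a probability density on $G$ which is supported within distance $\delta$ of the identity and satisfies $k\ll\delta^{-6}$. On $\Gamma(q)\backslash G$ define
\[
U(g)=\sum_{\gamma\in\Gamma(q)}k(\gamma g),\qquad U_*(g)=\sum_{\gamma\in\Gamma(q)}k(g_*^{-1}\gamma g).
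\]
Both functions have integral $1$. If $\gamma_1$ and $\gamma_2$ both contribute to $U_*(g)$, then $\gamma_0^{-1}\gamma_1\gamma_2^{-1}\gamma_0\in\Gamma$ has entries of size $(\log X)^{O(1)}$. Hence the suprema of $U$ and $U_*$, and therefore their squared $L^2$-norms, are $O(\delta^{-6}X^\varepsilon)$.

Let $\varpi$ be the right regular representation on $L^2(\Gamma(q)\backslash G)$. Unfolding gives
\[
\langle\varpi(f)U_*,U\rangle=\sum_{\gamma\in\Gamma(q)}\iint k(x_1)k(x_2)f(x_1^{-1}\gamma g_*x_2)\,dx_1dx_2
=\sum_{\gamma\in\Gamma(q)}f(\gamma g_*)+O(\delta X^{1+\varepsilon}).
\]
For the last equality, note that $x_1$ and $x_2$ change the two Frobenius norms by factors $1+O(\delta)$. So they change $f$ by $O(\delta)$, and by Step 1 only $O(X^{1+\varepsilon})$ terms are affected.

The projections of $U$ and $U_*$ on the constants give the main term of \eqref{orbit}. The orthogonal complement of the constants consists of the continuous spectrum, which is tempered, and the cuspidal spectrum. For the latter, the bound $7/64$ towards the Ramanujan conjecture holds at each real place \cite[Theorem 1]{BB}. So every spherical function which occurs in the complement is $O(\|g_1\|^{-1+7/32})$, uniformly in $q$. On the support of $f$ this is $O(X^{-1/3})$.

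Since $f$ is bi-invariant, $\varpi(f)$ has norm $\ll X^{-1/3}\int_Gf\ll X^{2/3}$ on the complement. The total error is thus $O(\delta X^{1+\varepsilon}+\delta^{-6}X^{2/3+\varepsilon})$. Choosing $\delta=X^{-1/21}$ proves \eqref{orbit}.

\medskip
{\it Step 3: the main term.} The group $\Gamma$ maps onto $\SL_2(\cO/q\cO)$. Summing \eqref{orbit} over the orbits therefore gives the error term in \eqref{two} and the main term
\begin{equation}\label{main}
\frac{\int_Gf}{\operatorname{vol}(\Gamma\backslash G)}\sum_{M_0}\overline T(M_0),
\end{equation}
where $\overline T(M_0)$ is the average of $T$ over $\SL_2(\widehat\cO)M_0$. We evaluate \eqref{main} in the usual way; cf.\ \cite{BR}.

At each place, equip the fibers of the determinant with the measure $dM/d(\det M)$, using the normalizations above. On the fiber $\det M=1$ this is the Tamagawa measure. The group $\SL_2(\widehat\cO)$ has volume $v_0=\prod_\fp(1-\Nm\fp^{-2})$. The Tamagawa number of $\SL_2$ is $1$ \cite{W}, so $\operatorname{vol}(\Gamma\backslash G)=1/v_0$.

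Right multiplication by a matrix of determinant $h$ multiplies the fiber measure by the local absolute value of $h$. At infinity, the integral of $\omega$ over the fiber $\det M=h$ is therefore $|hh'|\int_Gf$. By the definition of $c_0$, the same integral equals $c_0^2J(h)$.

At the finite places, the integral points of this fiber form the disjoint union of the sets $\SL_2(\widehat\cO)M_0$. Each of them has measure $v_0/|hh'|$. The image of the fiber measure under $M\mapsto B\bar B$ is $m_h$. Hence $\sum_{M_0}\overline T(M_0)=|hh'|\,v_0^{-1}\int T\,dm_h$. It follows that \eqref{main} equals $c_0^2J(h)\int T\,dm_h$.
\end{proof}

\subsection{Damping the number of solutions.}

The second moment of $r$ is too large for our purpose, so we cancel the factor $2$ that each small split prime contributes. Fix a large $s$, and put $z=X^{1/(200s)}$. Let $\cS$ be the set of primes of $\cO$ above the rational primes $p\equiv1\bmod12$ with $p_0<p<z$. The absolute constant $p_0$ is chosen below. Define
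\[
\lambda(y)=2^{-\sharp\{\fp\in\cS:\ \fp\mid y\}},\qquad a(\beta)=r(\beta)\lambda(\beta)w(\beta),\qquad
\mathfrak S(h)=\int\lambda(y)\lambda(y+h)\,dm_h(y).
\]
By \eqref{mertens},
\[
V:=\int\lambda\,dm=\prod_{\fp\in\cS}\Big(1-\frac1{\Nm\fp}+\frac1{2\Nm\fp^2}\Big)\asymp_s(\log X)^{-1/2}.
\]

\begin{lemma}\label{sieve}
Let $X$ be large in terms of $s$, and let $h$ be as in \eqref{two}. Then
\begin{align}
\sum_\beta a(\beta)W(\beta/X)&=(1+O(e^{-s}))\,c_0V\int w(y)W(y_1/X)\,dy,\label{m1}\\
\sum_\beta a(\beta)a(\beta+h)&=(1+O(e^{-s}))\,c_0^2J(h)\mathfrak S(h)+O(X^{199/200}),\label{m2}\\
\sum_\beta a(\beta)^2&\ll_sX/\sqrt{\log X}.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
We use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in the following form. Consider a finite measure and events $B_p$ indexed by the primes $p<z$. Suppose that for each square-free product $q$ of such primes, $\bigcap_{p\mid q}B_p$ has measure $\mathcal M\prod_{p\mid q}\gamma_p+\mathcal R_q$, where $0\le\gamma_p\le\min(1/2,c/p)$. Then the complement of $\bigcup_pB_p$ has measure
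\[
(1+O_c(e^{-s}))\,\mathcal M\prod_p(1-\gamma_p)+O\Big(\sum_{q<z^s}|\mathcal R_q|\Big).
\]

To prove \eqref{m2}, let $\cS_1$ and $\cS_2$ be independent uniformly random subsets of $\cS$. Let $B_p$ be the set of $y$ such that a prime of $\cS_1$ above $p$ divides $y$, or a prime of $\cS_2$ above $p$ divides $y+h$. The probability that a given $y$ lies in no $B_p$ is $\lambda(y)\lambda(y+h)$.

Fix $\cS_1$ and $\cS_2$. Under the normalized measure $m_h$ the events $B_p$ are independent; let $\gamma_p$ be their probabilities. For $\fp\in\cS$ above $p$ we have $d_\fp\ge1/2$, and the integral of $d_\fp^2$ over any residue class modulo $\fp$ is $O(1/p)$. By the Cauchy--Schwarz inequality, $\gamma_p\le c/p$ for an absolute $c\ge4$. We take $p_0=2c$.

Now \eqref{two} verifies the hypothesis of the fundamental lemma, with $\mathcal M=c_0^2J(h)m_h(\widehat\cO)$ and $\mathcal R_q\ll q^6X^{24/25}$. The sum of these remainders over $q<X^{1/200}$ is $O(X^{199/200})$. Averaging the conclusion over $\cS_1$ and $\cS_2$ gives \eqref{m2}.

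The proof of \eqref{m1} is the same. It uses one random subset and \eqref{one} with $W^2$ in place of $W$.

For \eqref{m3}, note that an ideal has at most two generators in the support of $w$, and that its norm is then at most $4X$. Apply \eqref{HR} to $f=(r_0\lambda)^2$. This function equals $1$ on $\cS$, equals $4$ at the other split primes, and vanishes at the inert primes. So $\sum_{\Nm\fp\le4X}f(\fp)/\Nm\fp=\frac12\log\log X+O_s(1)$.
\end{proof}

Put $\psi^*(v)=\int\psi(t)\psi(t+v)\,dt$ and $\Psi(y)=(1-|y_1|/H)_+\,\psi^*(y_2)$.

\begin{lemma}\label{singular}
As $H\to\infty$, uniformly in $z$,
\[
\sum_{h\ne0}\Psi(h)\mathfrak S(h)=(1+o(1))\,V^2c_1H\Big(\int\psi\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $\lambda_\fp$ be the factor of $\lambda$ at $\fp$. For $\fp\in\cS$ of norm $p$, the Fourier coefficient of $\lambda_\fp d_\fp$ at a character of conductor $\fp^k$ is $1/(2p^2)$ for $k=1$ and $1/(2p^k)$ for $k\ge2$. The mean of $\lambda_\fp d_\fp$ is at least $1/2$.

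So for every prime $\fp$, the Fourier coefficient of $\lambda_\fp d_\fp$ divided by the mean is a real number which depends only on the conductor $\fp^k$. Its square $b(\fp^k)$ is at most $\Nm\fp^{-2k}$. Extend $b$ multiplicatively. Parseval's identity and the formula for Ramanujan sums give
\[
\frac{\mathfrak S(h)}{V^2}=\sum_\fm b(\fm)\sum_{\fd\mid\fm,\ \fd\mid h}\mu(\fm/\fd)\,\Nm\fd=\sum_{\fd\mid h}b^*(\fd),
\qquad b^*(\fd)=\Nm\fd\sum_{\mathfrak k}\mu(\mathfrak k)\,b(\fd\mathfrak k).
\]
Here $b^*(\fd)\ll1/\Nm\fd$, and $\sum_\fd b^*(\fd)/\Nm\fd=b(\cO)=1$ by M\"obius inversion.

A non-zero $h\in\fd$ has $|hh'|\ge\Nm\fd$. So a box of area less than $\Nm\fd$ contains at most one element of $\fd$, and the support of $\Psi$ contains no non-zero element if $H<\Nm\fd$. Consequently $\sum_{0\ne h\in\fd}\Psi(h)\ll H/\Nm\fd$ for all $\fd$.

For fixed $\fd$, this sum is $(1+o(1))\int\Psi\,dy/\Nm\fd$. Indeed, multiplication by a suitable power of $\varepsilon_0$ preserves $\fd$ and turns the sum into a Riemann sum on the scale $\sqrt H$ in both coordinates. Since $\int\Psi\,dy=c_1H(\int\psi)^2$, dominated convergence completes the proof.
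\end{proof}

\subsection{Proof of Lemma II.}

Put
\[
F(x)=\sum_{x<\beta\le x+H}a(\beta),\qquad P=c_0c_1VH\int\psi,\qquad \mathcal J=X\int W^2 .
\]
We compare $F(x)$ with $P\,W(x/X)$. Keep $s$ and $C$ fixed, and let $X$ be large. By \eqref{m1},
\[
\int_\R F(x)W(x/X)\,dx=H\sum_\beta a(\beta)\big(W(\beta/X)+O(H/X)\big)=(1+O(e^{-s}))\,P\mathcal J .
\]
Next,
\[
\int_\R F(x)^2dx=H\sum_h(1-|h|/H)_+\sum_\beta a(\beta)a(\beta+h).
\]
Only $O(H)$ values of $h$ contribute, and they satisfy $|h|\le H\le\log X$ and $|h'|\le1$. For these values, $J(h)=c_1(\mathcal J+O(H))\psi^*(h')$. By \eqref{m2} and Lemma \ref{singular}, the terms with $h\ne0$ add up to $(1+O(e^{-s}))P^2\mathcal J$. By \eqref{m3}, the term $h=0$ is $\ll_sHX/\sqrt{\log X}\ll_sP^2\mathcal J/C$. Therefore
\[
\int_\R\big(F(x)-P\,W(x/X)\big)^2dx\le\big(O(e^{-s})+O_s(1/C)\big)P^2X .
\]

Suppose that $x\in[X,3X]$ and that no $\beta\in\cN$ satisfies $x<\beta\le x+H$ and $\beta'\le1$. Then $F(x)=0$, and the integrand equals $P^2$. So the set of such $x$ has measure at most $(O(e^{-s})+O_s(1/C))X$. Choosing first $s$ and then $C$ large makes this at most $\eta X$. \qed

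\section{Proof of the main results}

\subsection{From lengths to attainable values.}

\begin{lemma}\label{attain}
Let $\Omega\subset\R$ be a union of $O(N^{3/4})$ intervals, with total measure at most $\eta N$. Then $\PN(D^2\in\Omega)\ll\eta+o(1)$.
\end{lemma}

\begin{proof}
The set $\Omega\cap[N,2N]$ is covered by $\eta N^{9/10}+O(N^{3/4})$ intervals of length $N^{1/10}$. By Shiu's theorem \cite{Sh}, each of them contains $O(N^{1/10}/\sqrt{\log N})$ sums of two squares. By Landau's theorem, the number of sums of two squares in $[N,2N]$ is $\asymp N/\sqrt{\log N}$.
\end{proof}

Put $E_0=N^{1/3}(\log N)^{1/6}$. For $D^2\in[N,2N]$ we have $E_0\asymp D^{2/3}(\log D)^{1/6}$. For fixed $\tau>0$ let
\[
\cB_\tau=\{\beta\in\cN:\ 3N\le\beta\le9N,\ \beta'\le5\tau^2E_0^2/N\},\qquad Z=45\tau^2E_0^2 .
\]
Since $\varepsilon_0>3$, distinct elements of $\cB_\tau$ generate distinct ideals in $\cI(Z)$. In particular, $\sharp\cB_\tau\le N^{3/4}$ for large $N$. Also $\log Z\asymp\log N$, and so
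\begin{equation}\label{scale}
\tau E_0\cdot\frac Z{\sqrt{\log Z}}\ll\tau^3N .
\end{equation}

By \eqref{box}, if $E(D)\le\tau E_0$ then $\beta(D)\in\cB_\tau$, and $D^2$ lies within $2\tau E_0$ of $\beta(D)/3$. Combining this with \eqref{scale} and Lemma \ref{attain}, we obtain for any $\cB\subset\cB_\tau$
\begin{equation}\label{transfer}
\PN\big(E(D)\le\tau E_0,\ \beta(D)\in\cB\big)\ll\tau^3\,\frac{\sharp\cB}{Z/\sqrt{\log Z}}+o(1).
\end{equation}

\subsection{Proof of Theorem 1.}

Take $\cB=\cB_\tau$ in \eqref{transfer}. By Lemma \ref{typical}(a), $\PN(E(D)\le\tau E_0)\ll\tau^3+o(1)$. With $\tau$ small, this gives the lower bound.

For the upper bound take $\tau$ large, and put
\[
X=3N,\qquad\Delta=\tau E_0,\qquad Y=\Delta^2/(36N).
\]
Then $XY\to\infty$, $XY\le N$ and $\Delta Y=\tau^3\sqrt{\log N}/36$. So Lemma II applies once $\tau$ is large in terms of $\eta$. For all $n\in[N,2N]$ outside a set $\Omega$ of measure at most $\eta N$, it provides $\beta\in\cN$ with
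\[
3n+\Delta<\beta\le3n+2\Delta,\qquad\beta'\le Y .
\]
Each such $\beta$ lies in $\cB_\tau$ and serves an interval of values of $n$. Hence $\Omega$ can be taken to be a union of $O(N^{3/4})$ intervals, and $\PN(D^2\in\Omega)\ll\eta+o(1)$.

Let $n=D^2\notin\Omega$, and choose $A$ with $|A|^2=\beta$. Since $\beta'=o(1)$, its triangle is acute. Also $2\sqrt{\beta\beta'}\le2\sqrt{9NY}=\Delta$, so \eqref{L} gives $L(A)\ge(\beta-\Delta)/3>D^2$. Therefore
\[
S(D)\le S_A\le\frac{\beta}{2\sqrt3}\le\frac{\sqrt3}2D^2+\frac\Delta{\sqrt3},
\]
and $E(D)\le\tau E_0$. As $\eta$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorems 2 and 3.}

Fix a small $\eta>0$. By Theorem 1, choose $\tau\ge1$ such that $\PN(E(D)>\tau E_0)\le\eta$ for large $N$. Put $\alpha=\eta/\tau^3$ and $\xi=\log(1/\alpha)$. Fix $\varepsilon_1>0$, small compared with $\alpha$.

Write $\beta=\beta(D)$. By \eqref{transfer} and Lemma \ref{typical}, the following hold outside an event of probability $O(\eta)+o(1)$:
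\begin{description}
\item[(a)] $E(D)\le\tau E_0$, and $\beta\beta'$ is not a perfect square;
\item[(b)] $|\log r_0(\beta\cO)-\frac{\log2}2\log\log Z|\le\xi\sqrt{\log\log Z}$;
\item[(c)] $\beta$ is $\varepsilon_1$-uniform.
\end{description}

It remains to see that a fixed proportion of the solutions of $|A|^2=\beta$ give M-triangles. By \eqref{L}, a solution belongs to $\cA(D)$ exactly when
\[
\kappa(A)\le\kappa_*:=\frac{\beta+\beta'-3D^2}{2\sqrt{\beta\beta'}} .
\]
Since $\cA(D)$ is not empty, $\kappa_*\ge1/2$. For a given $\beta\in\cB_\tau$, the condition $1/2\le\kappa_*\le1/2+\alpha$ confines $D^2$ to an interval of length $\frac23\alpha\sqrt{\beta\beta'}\ll\alpha\tau E_0$. By Lemma \ref{typical}(a) and \eqref{scale}, these intervals have total length $O(\eta N)$. So by Lemma \ref{attain}, after discarding a further probability $O(\eta)+o(1)$ we also have
\begin{description}
\item[(d)] $\kappa_*>1/2+\alpha$.
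\end{description}

Assume (a)--(d). The condition $\kappa(A)\le\kappa_*$ means that $\arg A-\arg A'$ lies in a set $\Phi$ which is the union of three arcs, centered at $\pi/3$, $\pi$ and $5\pi/3$. By (d), each arc has length at least $2\alpha$, so $|\Phi|\ge\alpha/2$. By (c),
\[
\sharp\cA(D)=\big(|\Phi|+O(\varepsilon_1)\big)\,r(\beta),\qquad\text{and hence}\qquad\tfrac14\alpha\,r(\beta)\le\sharp\cA(D)\le r(\beta).
\]
By (a) and Lemma \ref{scalene}, $Q(D)=\sharp\cA(D)/24$. Thus $\log Q(D)=\log r_0(\beta\cO)+O_\eta(1)$. Since $\log\log Z=\log\log D+O(1)$, property (b) gives Theorem 2(i).

By Lemma \ref{scalene} and (M1), no M-triangle is isosceles and $\sharp\cP(D)=4S(D)Q(D)$. By (c), there are solutions with $\kappa(A)\le1/2+\alpha/3$, and also solutions with $1/2+2\alpha/3\le\kappa(A)\le1/2+\alpha$. By (d), both kinds give M-triangles. Their shortest sides differ by \eqref{L}, so $D$ is of Class B1 or B2. As $\eta$ is arbitrary, this proves Theorem 2(ii).

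Finally, an arc $I\subset\R/\frac\pi3\Z$ lifts to six arcs in $\R/2\pi\Z$. By (c), the proportion of $A\in\cA(D)$ with $\arg A-\pi/2\in I$ is $|I|+O(\varepsilon_1/\alpha)$. By Lemma I, applied with $I$ enlarged or shrunk by $O(1/D)$, the proportion of $\Lambda\in\cL(D)$ with $\theta(\Lambda)\in I$ is $|I|+O(\varepsilon_1/\alpha+1/D)$. This is uniform in $I$. Since $\varepsilon_1$ can be taken arbitrarily small for each $\eta$, Theorem 3 follows. \qed

\subsection{Proof of the Corollary.}

(i) By \eqref{Kr} and \eqref{box}, $\beta(D)\beta(D)'\le D^2$ for large $D$. Lemma I and the divisor bound give $\sharp\cL(D)\le r(\beta(D))=D^{o(1)}$. By (M1) and (M2),
\[
S(D)\le\sharp\cE(D,u)\le S(D)\,\sharp\cL(D).
\]

(ii) By property (a) above, Lemma \ref{scalene} applies to almost all $D$. Each class then contains $4S(D)$ ground states, and (M2) gives the first claim. An isometry which fixes a pure phase also fixes its ground state. Its linear part therefore preserves a member of $\cL(D)$ and equals $\pm1$, so the isometry preserves orientation.

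(iii) By Theorem 3 and a diagonal argument, the orientation of $\phi$ becomes uniformly distributed along a set containing almost all $D$. By Lemma I, the rescaled M-triangles tend to unit equilateral triangles. Given the sub-lattice $\Lambda$, the rescaled shift is uniform on the points of $D^{-1}\Z^2$ in a fundamental cell of $D^{-1}\Lambda$. These points become equidistributed in the cell. \qed

\begin{remark}
If the dominance conjecture of \cite{MSS} is true, then for almost all $D$ there are exactly $4S(D)$ pure phases at large fugacity. By Theorem 2, these would then account for only a fraction $(\log D)^{-\frac12\log2+o(1)}$ of the periodic ground states. \hfill$\blacktriangle$
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} V. Blomer, F. Brumley. On the Ramanujan conjecture over number fields. {\it Ann. of Math.} {\bf174} (2011), 581--605.

\bibitem{BR} M. Borovoi, Z. Rudnick. Hardy--Littlewood varieties and semisimple groups. {\it Invent. Math.} {\bf119} (1995), 37--66.

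\bibitem{Do} R. L. Dobrushin. The problem of uniqueness of a Gibbsian random field and the problem of phase transitions. {\it Funct. Anal. Appl.} {\bf2} (1968), 302--312.

\bibitem{DRS} W. Duke, Z. Rudnick, P. Sarnak. Density of integer points on affine homogeneous varieties. {\it Duke Math. J.} {\bf71} (1993), 143--179.

\bibitem{EH} P. Erd\H os, R. R. Hall. On the angular distribution of Gaussian integers with fixed norm. {\it Discrete Math.} {\bf200} (1999), 87--94.

\bibitem{F} J. B. Friedlander. Sifting short intervals, I and II. {\it Math. Proc. Cambridge Philos. Soc.} {\bf91} and {\bf92} (1982).

\bibitem{HP} D. Hadas, R. Peled. Columnar order in random packings of $2\times2$ squares on the square lattice. arXiv preprint, 2022.

\bibitem{HR} H. Halberstam, H.-E. Richert. On a result of R. R. Hall. {\it J. Number Theory} {\bf11} (1979), 76--89.

\bibitem{He} Q. He. Unified criteria for crystallization in hard-core lattice systems with applications to polyomino fluids and multi-component mixtures. arXiv:2602.05294.

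\bibitem{Hec} E. Hecke. Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen, II. {\it Math. Z.} {\bf6} (1920), 11--51.

\bibitem{Ho} C. Hooley. On the intervals between numbers that are sums of two squares. {\it Acta Math.} {\bf127} (1971), 279--297; part IV, {\it J. Reine Angew. Math.} {\bf452} (1994), 79--109.

\bibitem{IK} H. Iwaniec, E. Kowalski. {\it Analytic Number Theory}. Amer. Math. Soc., 2004.

\bibitem{JL} I. Jauslin, J. L. Lebowitz. High-fugacity expansion, Lee--Yang zeros, and order-disorder transitions in hard-core lattice systems. {\it Comm. Math. Phys.} {\bf364} (2018), 655--682.

\bibitem{KK} I. K\'atai, I. K\"ornyei. On the distribution of lattice points on circles. {\it Ann. Univ. Sci. Budapest. Sect. Math.} {\bf19} (1976), 87--91.

\bibitem{K} D. Krachun. Triangles on $\Z^2$ and sliding phenomenon (also titled: Extreme Gibbs measures for high-density hard-core model on $\Z^2$). arXiv:1912.07566.

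\bibitem{MR} K. Matom\"aki, M. Radziwi{\l}{\l}. Multiplicative functions in short intervals II. arXiv:2007.04290.

\bibitem{MSS} A. Mazel, I. Stuhl, Y. Suhov. High-density hard-core model on $\Z^2$ and norm equations in ring $\Z[\sqrt[6]{-1}]$. arXiv:1909.11648.

\bibitem{MSS1} A. Mazel, I. Stuhl, Y. Suhov. High-density hard-core model on triangular and hexagonal lattices. arXiv:1803.04041.

\bibitem{RS} N. J. Ross, P. Selinger. Optimal ancilla-free Clifford+$T$ approximation of $z$-rotations. {\it Quantum Inf. Comput.} {\bf16} (2016), 901--953.

\bibitem{Sh} P. Shiu. A Brun--Titchmarsh theorem for multiplicative functions. {\it J. Reine Angew. Math.} {\bf313} (1980), 161--170.

\bibitem{W} A. Weil. {\it Adeles and Algebraic Groups}. Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
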